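\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{Q}{Question}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Arithmetic quotients of Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study completely regular partitions of the Hamming graphs whose three largest eigenvalues are in arithmetic progression. We prove that this forces the whole spectrum into arithmetic progression, and that the resulting quotient graphs of diameter at least three are exactly the Hamming graphs, the Doob graphs and the folded cubes. In diameter two, only complete bipartite graphs can occur in addition. This weakens the hypothesis and sharpens the conclusion of a theorem of Koolen, Lee, Martin and Tanaka, and we answer the three questions that accompany their theorem. We also determine the parameters of all arithmetic completely regular codes in $H(n,q)$ with covering radius greater than $2+\log_2(n(q-1))$, without assuming a partition.
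\end{abstract}

\section{Introduction}

This paper concerns the spacing of the eigenvalues $\eta_0>\eta_1>\dots>\eta_\rho$ of a completely regular code in a Hamming graph. Koolen, Lee and Martin \cite{KLM} observed that no gap $\eta_{j-1}-\eta_j$ exceeds the first one. When all the gaps are equal, the code is called \emph{arithmetic}. Koolen, Lee, Martin and Tanaka \cite[Theorem 3.7]{KLMT} considered completely regular partitions into arithmetic codes with $\rho\ge3$. They showed that the quotient graph is a Hamming graph, a Doob graph, a folded cube, or the incidence graph of a $2$-$(16,6,2)$ design. Three matters were left open \cite[Remark 3.8]{KLMT}: whether the two incidence graphs other than the folded $6$-cube occur, whether Doob graphs occur, and whether a Hamming or Doob quotient forces every cell to be a cartesian product of codes with covering radius at most two.

We assume only that $\eta_0-\eta_1=\eta_1-\eta_2$, and we allow $\rho=2$. This single equation turns out to imply that the partition is arithmetic. The two exceptional incidence graphs never occur and every Doob graph does occur, so for $\rho\ge3$ the list of quotients is now exact. The question on products has a negative answer for every $\rho\ge3$.

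The argument in \cite{KLMT} first shows that the quotient is $Q$-polynomial, and then applies Leonard's Theorem and a classification by Terwilliger \cite{T1}. Our hypothesis gives less: it says that the first nontrivial idempotent of the quotient is a \emph{tail} in the sense of Lang \cite{Lang}. This is only one of the three conditions in the characterization of the $Q$-polynomial property by Juri\v{s}i\'c, Terwilliger and \v{Z}itnik \cite{JTZ}. We therefore compute the multiplicity of the second largest eigenvalue, bound it from above, and use the integrality of the intersection numbers. Earlier classifications are needed only to pass from intersection arrays to graphs.

For linear codes, our problem is related by duality to work of Kiermaier and Kurz \cite{KK}, who classified the linear codes that are spanned by words of weight $t$ and have all weights divisible by $t$. Their simplex, parity check and first order Reed--Muller codes correspond to complete graphs, folded cubes and complete bipartite graphs, respectively. We assume no linearity and allow every alphabet size.

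The paper is organized as follows. Section \ref{Sprelim} fixes the notation. In Sections \ref{Sthree} and \ref{Squo} we derive the basic equations, exclude the two incidence graphs (Proposition \ref{Pbiplane}) and construct the quotients that occur. The main result is Theorem \ref{Tmain} in Section \ref{Sclass}. The question on products is settled in Section \ref{Sprod}. In Section \ref{Ssingle} we drop the partition. There four eigenvalues in arithmetic progression suffice to make a code arithmetic, but we determine its parameters only when the covering radius exceeds a logarithmic bound.

\section{Preliminaries and definitions}
\label{Sprelim}

Our reference for distance-regular graphs and their codes is the book of Brouwer, Cohen and Neumaier \cite{BCN}, in particular Sections 4.1 and 11.1.

\subsection{Distance-regular graphs}

Let $\Sigma$ be a distance-regular graph with valency $k$, diameter $D$, intersection numbers $a_i,b_i,c_i$ and distinct eigenvalues $k=\theta_0>\dots>\theta_D$. We write $A_i$ for its distance matrices, $A=A_1$, and $k_i$ for the number of vertices at distance $i$ from a given vertex. A \emph{quadrangle} is an induced $4$-cycle.

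Let $\theta$ be an eigenvalue of multiplicity $m$, and let $w_0>0,w_1,\dots,w_D$ satisfy $c_iw_{i-1}+a_iw_i+b_iw_{i+1}=\theta w_i$. Then $w_D\ne0$, the matrix $A_i$ acts on the $\theta$-eigenspace as the scalar $k_iw_i/w_0$, and
\begin{equation}\label{Ebiggs}
 \frac1{|V\Sigma|}\sum_{i=0}^Dk_iw_i^2=\frac{w_0^2}{m}.
\end{equation}
Moreover, there are vectors $\hat x\in\R^m$ $(x\in V\Sigma)$ with $\langle\hat x,\hat y\rangle=w_{d(x,y)}$.

The \emph{Hamming graph} $H(n,q)$ is the cartesian product of $n$ copies of $K_q$. It has $b_i=(n-i)(q-1)$, $c_i=i$ and $\theta_j=n(q-1)-qj$. The \emph{Shrikhande graph} is the Cayley graph on $\Z_4^2$ with connection set $\{\pm(1,0),\pm(0,1),\pm(1,1)\}$. A \emph{Doob graph} is a cartesian product of one or more Shrikhande graphs and any number of copies of $K_4$; it has the intersection array of some $H(D,4)$. The \emph{folded $k$-cube} $(k\ge4)$ arises from $H(k,2)$ by identifying antipodal vertices. It has diameter $D=\lfloor k/2\rfloor$, eigenvalues $k-4j$, and $b_i=k-i$, $c_i=i$ for $i<D$, while $c_D=D$ for odd $k$ and $c_D=k$ for even $k$.

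\begin{theorem}[Egawa \cite{E}; {\cite[Theorem 9.2.7]{BCN}}]\label{Tknown}
A distance-regular graph with the intersection array of a Hamming graph is a Hamming graph or a Doob graph. For $k\ne6$, the folded $k$-cube is determined by its intersection array.
\end{theorem}

\subsection{Completely regular codes}

Let $\Gamma$ be a distance-regular graph and let $C$ be a nonempty set of vertices. Put $C_i=\{x\mid d(x,C)=i\}$. The largest $i$ with $C_i\neq\emptyset$ is the \emph{covering radius} $\rho$. We write $\delta(C)$ for the minimum distance, with $\delta(C)=\infty$ if $|C|=1$. The code $C$ is \emph{completely regular} if each vertex of $C_i$ has $\gamma_i$, $\alpha_i$ and $\beta_i$ neighbors in $C_{i-1}$, $C_i$ and $C_{i+1}$, where these numbers depend only on $i$. Its \emph{intersection array} is $\{\beta_0,\dots,\beta_{\rho-1};\gamma_1,\dots,\gamma_\rho\}$. In this case $C_\rho$ is also completely regular, with the same sets $C_i$ in reverse order.

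We identify $g\in\R^{\rho+1}$ with the function $x\mapsto g_{d(x,C)}$ on $V\Gamma$, and we multiply such vectors entrywise. The adjacency matrix of $\Gamma$ acts on them by
\[
 (Ug)_i=\gamma_ig_{i-1}+\alpha_ig_i+\beta_ig_{i+1}.
\]
The eigenvalues $\eta_0>\dots>\eta_\rho$ of $U$ are the \emph{eigenvalues of $C$}, and $\eta_0$ is the valency of $\Gamma$. By a standard Sturm sequence argument, $\eta_1$ has a strictly decreasing eigenvector (see \cite[Section 2]{KLM}). We put $L=\eta_0I-U$.

\subsection{Completely regular partitions}

A partition $\Pi$ of $V\Gamma$ is \emph{completely regular} if it is equitable and its cells are completely regular codes with the same intersection numbers. We attach to $\Pi$ the covering radius and eigenvalues of its cells. In the \emph{quotient} $\Gamma/\Pi$, two distinct cells are adjacent when some edge joins them. This graph is distance-regular \cite[Theorem 11.1.6]{BCN}. Below, a quotient of $\Gamma$ always means a graph of this form.

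It is convenient to work with maps. For connected graphs $\Gamma,\Sigma$ and a positive integer $\gamma$, call $f:V\Gamma\to V\Sigma$ a \emph{$\gamma$-fold projection} if
\begin{itemize}
\item adjacent vertices have equal or adjacent images, and
\item for each $x$ and each neighbor $v$ of $f(x)$, exactly $\gamma$ neighbors of $x$ are mapped to $v$.
\end{itemize}
Counting edges shows that all fibres have the same size. A composite of projections is a projection, and a cartesian product of $\gamma$-fold projections is a $\gamma$-fold projection.

If $\Pi$ is completely regular, then the natural map $\Gamma\to\Gamma/\Pi$ is a $\gamma_1$-fold projection. Conversely, let $f:\Gamma\to\Sigma$ be a $\gamma$-fold projection of distance-regular graphs. Paths lift, so $d(x,f^{-1}(v))=d(f(x),v)$. Hence the fibres form a completely regular partition with quotient $\Sigma$, and
\begin{equation}\label{Escale}
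 \rho=D,\qquad \beta_i=\gamma b_i,\qquad \gamma_i=\gamma c_i,\qquad \eta_j=\alpha_0+\gamma\theta_j .
\end{equation}
An eigenvector of $\Sigma$ for $\theta_j$ pulls back to an eigenvector of $\Gamma$ for $\eta_j$.

\section{Codes in the Hamming graph}

From now on $\Gamma=H(n,q)$, with vertex set $\Z_q^n$. A \emph{step} is a word of weight one. Let $V_j$ be the eigenspace of $\Gamma$ for $n(q-1)-qj$. The sum $V_0+\dots+V_j$ is spanned by the functions that depend on at most $j$ coordinates. Therefore
\begin{equation}\label{Edeg}
 g\in V_i,\ g'\in V_j\quad\Longrightarrow\quad gg'\in V_0+\dots+V_{i+j},
\end{equation}
where $V_l=0$ for $l>n$. By \eqref{Escale}, the eigenvalues of a quotient of $\Gamma$ are rational, so they are integers.

\subsection{The three largest eigenvalues}
\label{Sthree}

We begin with a well-known monotonicity property (cf.~\cite{K}).

\begin{lemma}\label{Lmono}
A completely regular code in $\Gamma$ has $\beta_{i+1}<\beta_i$ and $\gamma_i<\gamma_{i+1}$ for $0\le i<\rho$. In particular, a quotient of $\Gamma$ has $b_{i+1}\le b_i-1$ and $c_{i+1}\ge c_i+1$.
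\end{lemma}

\begin{proof}
Take $x\in C_i$ and a step $s$ with $x+s\in C_{i+1}$. If $s'$ is a step with $x+s+s'\in C_{i+2}$, then $x+s'\in C_{i+1}$. Also $s'\ne s$, because $d(x,x+2s)\le1$. Thus $\beta_{i+1}<\beta_i$. The same argument for the code $C_\rho$ gives $\gamma_i<\gamma_{i+1}$.
\end{proof}

The inequality in the next lemma is from \cite{KLM}. Our subject is the case of equality.

\begin{lemma}\label{Lmoments}
Let $C$ be a completely regular code in $\Gamma$ with $\rho\ge2$, and put $\tau=\eta_0-\eta_1$. Let $w$ be a decreasing eigenvector for $\eta_1$, and put $\eps_i=w_i-w_{i+1}>0$ for $0\le i<\rho$. Then $\eta_1-\eta_2\le\tau$. If equality holds, there is a constant $B$ such that
\begin{align}
 \beta_i\eps_i-\gamma_i\eps_{i-1}&=\tau w_i,\label{Efirst}\\
 \beta_i\eps_i^2+\gamma_i\eps_{i-1}^2&=2\tau\mu+Bw_i\label{Esecond}
\end{align}
for $0\le i\le\rho$, where $\mu$ is the average of $w^2$ over $V\Gamma$.
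\end{lemma}

The values of $\eps_{-1}$ and $\eps_\rho$ are immaterial, since $\gamma_0=\beta_\rho=0$.

\begin{proof}
By \eqref{Edeg}, $w^2$ is a combination of eigenvectors of $L$ with eigenvalues at most $2\tau$. It is not in the span of $\one$ and $w$, because $w$ takes at least three values. Hence $\eta_0-\eta_2\le2\tau$.

Suppose that equality holds. Then $(2\tau I-L)w^2=2\tau\mu\one+Bw$ for some $B$. Equation \eqref{Efirst} restates $Lw=\tau w$, and \eqref{Esecond} follows from
\[
 (Lw^2)_i=2w_i(\beta_i\eps_i-\gamma_i\eps_{i-1})-\beta_i\eps_i^2-\gamma_i\eps_{i-1}^2. \qedhere
\]
\end{proof}

For a partition, we can apply \eqref{Edeg} to a whole eigenspace of the quotient.

\begin{lemma}\label{Lmult}
Let $\Sigma$ be a quotient of $\Gamma$ with $D\ge3$ and $\theta_0-\theta_1=\theta_1-\theta_2$. Then the multiplicity $m$ of $\theta_1$ satisfies $m\le k_2$.
\end{lemma}

\begin{proof}
Fix $x\in V\Sigma$, and let $X_i$ be the ball of radius $i$ about $x$. Suppose that $A\phi=\theta_1\phi$ and that $\phi$ vanishes on $X_2$. Pulling back to $\Gamma$ and using \eqref{Edeg}, we get $\phi^2=g_0+g_1+g_2$ with $Ag_j=\theta_jg_j$. For $l=0,1,2$,
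\[
 \sum_{j=0}^2\theta_j^{\,l}g_j(x)=(A^l\phi^2)(x)=0 .
\]
Hence $g_0(x)=0$. But $g_0(x)$ is the average of $\phi^2$, so $\phi=0$. Thus restriction embeds the $\theta_1$-eigenspace in $\R^{X_2}$.

For every $\psi$ supported on $X_1$, the vector $(A-\theta_1I)\psi$ lies in $\R^{X_2}$ and is orthogonal to the image of this embedding. If it is zero, then
\[
 k_D\frac{w_D}{w_0}\,\psi^\top\psi=\psi^\top A_D\psi=0,
\]
as no two vertices of $X_1$ are at distance $D$. This gives $\psi=0$. It follows that $m\le|X_2|-|X_1|=k_2$.
\end{proof}

\subsection{Quotients of Hamming graphs}
\label{Squo}

The next two results come from following squares and cubes of $\Gamma$ under a $\gamma$-fold projection $f:\Gamma\to\Sigma$. Some care is needed, since $f$ may fold them.

\begin{lemma}\label{Lquad}
A quotient $\Sigma$ of $\Gamma$ with $b_1>a_1+1$ contains a quadrangle.
\end{lemma}

\begin{proof}
Choose adjacent $x,x'$ with adjacent images $v,v'$. There are $\gamma b_1$ steps $s$ with $d(f(x+s),v')=2$. For each of them, both $v$ and $f(x'+s)$ are common neighbors of $f(x+s)$ and $v'$. If $\Sigma$ has no quadrangle, then $f(x'+s)$ is either $v$ or a common neighbor of $v$ and $v'$. Only $\gamma(a_1+1)$ steps have this property, so $b_1\le a_1+1$.
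\end{proof}

The following was proved in \cite[Proposition 3.9]{KLMT} for cells of minimum distance at least three.

\begin{prop}\label{Pbiplane}
A quotient $\Sigma$ of $\Gamma$ with intersection array $\{6,5,4;1,2,6\}$ is the folded $6$-cube.
\end{prop}

\begin{proof}
The graph $\Sigma$ is bipartite, and two vertices in the same part have exactly two common neighbors. Fix a vertex $v$, and let $N$ be the set of its six neighbors. The vertices at distance two from $v$ correspond bijectively to the pairs in $N$; write $[ab]$ for the one adjacent to $a$ and $b$. Each of the ten vertices $z$ at distance three from $v$ defines a $2$-regular graph $\Omega_z$ on $N$, whose edges are the pairs $ab$ with $[ab]\sim z$. Every pair is an edge of four of these graphs. Every path $b,a,c$ lies in exactly one of them, since $[ab]$ and $[ac]$ have one common neighbor besides $a$.

Fix distinct $a,b\in N$. We claim that $ab$ lies in a triangle of every $\Omega_z$ containing it. Choose $x\in f^{-1}(v)$ and a step $s$ with $f(x+s)=a$. There are $\gamma$ steps $s'$ with $f(x+s')=b$. None of them is in the coordinate of $s$, as $a\not\sim b$, and for each of them $f(x+s+s')\in\{v,[ab]\}$. The vertex $x+s$ has only $\gamma-1$ neighbors in $f^{-1}(v)$ other than $x$. So we can choose $s'$ such that $y=x+s+s'$ is mapped to $[ab]$.

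Consider the $4\gamma$ steps $u$ for which $f(y+u)$ is at distance three from $v$. They avoid the coordinates of $s$ and $s'$. For each of them $f(x+u)\in N$, because $d(x+u,y+u)=2$. Exactly $2\gamma$ steps take $x$ into $f^{-1}(\{a,b\})$, and these include $s$ and $s'$. Hence more than $2\gamma$ of the steps $u$ have $c:=f(x+u)\notin\{a,b\}$. For such a step, put $z=f(y+u)$. Then $f(x+s+u)$ is within distance one of $a$, $c$ and $z$, so it equals $[ac]$ and is adjacent to $z$. In the same way $[bc]\sim z$. Thus $abc$ is a triangle of $\Omega_z$.

Each $z$ accounts for only $\gamma$ steps $u$. So $ab$ lies in a triangle in at least three of the four graphs containing it. By the uniqueness of paths, these three triangles have distinct third vertices, and in the fourth graph neither $a$ nor $b$ is adjacent to any of those vertices. There both $a$ and $b$ are adjacent to the remaining element of $N$. This proves the claim.

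The ten graphs $\Omega_z$ are distinct, so they correspond to the ten partitions of $N$ into two triples. This determines $\Sigma$ up to isomorphism. The folded $6$-cube is a quotient of $H(6,2)$ with this array, so it is isomorphic to $\Sigma$.
\end{proof}

We turn to existence. The construction for the Shrikhande graph combines the Gray map with the familiar fact that group homomorphisms give coverings of Cayley graphs (see, e.g., \cite{GK}).

\begin{prop}\label{Pexist}
Let $\Sigma$ be a Hamming graph, a Doob graph, a folded cube or a complete bipartite graph $K_{l,l}$. Suppose that $|V\Sigma|$ is a power of a prime $p$, and that $p$ divides $q$. Then $\Sigma$ is a quotient of $H(n,q)$ for some $n$.
\end{prop}

\begin{proof}
Reduction modulo $p$ is a $(q/p)$-fold projection $H(n,q)\to H(n,p)$, so we may take $q=p$. The cosets of Hamming codes give $1$-fold projections onto all complete graphs $K_{p^j}$. For $p=2$, the cosets of repetition codes give the folded cubes, and those of extended Hamming codes give the graphs $K_{2^j,2^j}$.

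Since $H(2,2)$ is a $4$-cycle, $H(6,2)$ is the Cayley graph on $\Z_4^3$ whose connection set consists of the unit vectors and their negatives. The homomorphism
\[
 \Z_4^3\to\Z_4^2,\qquad (x,y,z)\mapsto(x+z,\,y+z)
\]
maps this set bijectively onto the connection set of the Shrikhande graph. It is therefore a $1$-fold projection. Cartesian products of the above maps give the Hamming and Doob graphs.
\end{proof}

\subsection{Classification}
\label{Sclass}

We now determine the possible intersection arrays.

\begin{prop}\label{Parray}
Let $\Sigma$ be a quotient of $\Gamma$ with $D\ge3$ and $\theta_0-\theta_1=\theta_1-\theta_2$. Then $\Sigma$ has the intersection array of a Hamming graph or of a folded cube.
\end{prop}

\begin{proof}
Apply Lemma \ref{Lmoments} to a cell, scaling $w$ so that $\eps_0=1$. Divide both equations by $\gamma_1$ and rename the constants, so that now $\tau=k-\theta_1$. With $m$ the multiplicity of $\theta_1$, equation \eqref{Ebiggs} gives
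\begin{equation}\label{Egraph}
 b_i\eps_i-c_i\eps_{i-1}=\tau w_i,\qquad
 b_i\eps_i^2+c_i\eps_{i-1}^2=\frac{2\tau w_0^2}{m}+Bw_i .
\end{equation}
On passing from $i$ to $i+1$, the two left sides decrease by $\tau\eps_i$ and $B\eps_i$, respectively. Write $\eps=\eps_1$, and define the integers
\[
 h=\theta_1+1,\qquad r=b_1-h,\qquad \nu=h-a_1+c_2-2 .
\]
As $\Sigma$ contains an induced path on four vertices, interlacing gives $\theta_1>0$. So $h\ge2$.

For $i=0$, equations \eqref{Egraph} give $\tau w_0=k$ and $\tau-B=2k/m$. For $i=1$ they give $b_1\eps=h$ and $B=k-1-h\eps$. Since $k=1+a_1+h+r$ and $h\eps=h-r\eps$, we obtain
\begin{equation}\label{Eparam}
 \eps=\frac h{h+r},\quad \tau=a_1+r+2,\quad B=a_1+r+r\eps,\quad \frac{2k}m=2-r\eps .
\end{equation}
For $i=2$ they give
\begin{align}
 b_2\eps_2&=\nu\eps-1,\label{EP}\\
 b_2\eps_2^2&=1+(h-a_1-r)\eps-(r+c_2)\eps^2.\label{EQ}
\end{align}
Both quantities are positive, because $D\ge3$. By Lemma \ref{Lmult} we have $2k/m\ge2c_2/b_1$, and by Lemma \ref{Lmono} we have $c_2\ge2$. In view of \eqref{Eparam}, this reads
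\begin{equation}\label{Ekey}
 (h-2)(r-2)\le4-2c_2\le0 .
\end{equation}
We distinguish five cases.

\medskip\noindent\emph{Case 1: $r<0$.}
Here $m<k$ by \eqref{Eparam}, and we use an argument of Terwilliger (cf.~\cite[Theorem 4.4.4]{BCN}). Fix a vertex $x$. There is a nontrivial relation $\sum_{y\sim x}\phi_y\hat y=0$. Taking the inner product with $\hat x$ gives $\sum_y\phi_y=0$, as $w_1=\theta_1/\tau\ne0$. Let $A'$ be the adjacency matrix of the graph induced on the neighbors of $x$. The Gram matrix of the vectors $\hat y$ is $(1+\eps)I+\eps A'+w_2J$, where $J$ is the all ones matrix. Hence $-1-1/\eps$ is an eigenvalue of $A'$. This number is rational and lies strictly between $-2$ and $-1$, which is impossible for an algebraic integer.

\medskip\noindent\emph{Case 2: $r=0$.}
Now $\eps=1$, $\tau=a_1+2$ and $B=a_1$. Positivity in \eqref{EQ} gives $b_1>a_1+c_2-1\ge a_1+1$. By Lemma \ref{Lquad} there is a quadrangle $x,y,z,y'$, and
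\[
 \|\hat x+\hat z-\hat y-\hat y'\|^2=4(w_0-2w_1+w_2)=0 .
\]
For $0\le i\le D-2$, extend the geodesic $z,y,x$ to a vertex $v$ with $d(v,x)=i$ and $d(v,z)=i+2$. Taking the inner product with $\hat v$ yields $w_i+w_{i+2}=2w_{i+1}$. So all $\eps_i$ equal $1$, and \eqref{Egraph} becomes
\[
 b_i-c_i=k-(a_1+2)i,\qquad b_i+c_i=k-a_1i .
\]
Thus $c_i=i$ and $b_i=k-(a_1+1)i$ for $0\le i\le D$. Since $b_D=0$, this is the array of $H(D,a_1+2)$.

\medskip\noindent\emph{Case 3: $r=1$.}
By \eqref{EP} and \eqref{EQ}, the numbers $X=(h+1)b_2\eps_2$ and $Y=(h+1)^2b_2\eps_2^2$ are integers with $X\equiv-1$ and $Y\equiv1\pmod h$. As $X^2=b_2Y$, we get $b_2\equiv1\pmod h$. But $b_2<b_1=h+1$, so $b_2=1$. Equating the square of \eqref{EP} with \eqref{EQ} now gives
\[
 (\nu^2+c_2+1)\,\eps=3\nu+1-c_2 .
\]
Since $\eps=h/(h+1)\ge2/3$, it follows that $2\nu^2-9\nu+5c_2-1\le0$. This forces $c_2=2$ and $\nu\in\{2,3\}$. If $\nu=2$, then $\eps=5/7$, which is not of the form $h/(h+1)$. If $\nu=3$, then $\eps=2/3$ and $h=2$, contrary to $\nu=h-a_1\le h$.

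\medskip\noindent\emph{Case 4: $r\ge3$.}
By \eqref{Ekey}, $h=c_2=2$. Then $\nu\le2$ and $\eps\le2/5$, contradicting positivity in \eqref{EP}.

\medskip\noindent\emph{Case 5: $r=2$.}
By \eqref{Ekey}, $c_2=2$, so $\nu=h-a_1$. This is positive by \eqref{EP}. Hence $b_1=h+2>a_1+1$, and there is a quadrangle $x,y,z,y'$. The only common neighbors of $y$ and $y'$ are $x$ and $z$. So $y$, $y'$ and their common neighbors with $z$ are $2+2a_1$ distinct neighbors of $z$, all within distance two of $x$. Therefore $b_2\le k-2-2a_1=\nu+1$. By \eqref{EP} and \eqref{EQ}, this means that $F(\nu)\le0$, where
\[
 F(\xi)=(\xi\eps-1)^2-(\xi+1)\bigl(1+(\xi-2)\eps-4\eps^2\bigr).
\]
The quadratic $F$ is concave, since its leading coefficient is $\eps^2-\eps<0$. We have $F(0)=2\eps+4\eps^2>0$. We also have $F(h)=0$, because
\[
 h\eps-1=\frac{(h+1)(h-2)}{h+2},\qquad
 1+(h-2)\eps-4\eps^2=\frac{(h+1)(h-2)^2}{(h+2)^2}.
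\]
So $F$ is positive on $[0,h)$, and $\nu=h$. Thus $a_1=0$, $k=h+3$, $\tau=4$ and $(k-1)B=4(k-2)$.

Put $e_i=(k-1)\eps_i$. We show by induction that
\[
 b_i=k-i,\qquad c_i=i,\qquad e_i=k-1-2i\qquad(0\le i<D).
\]
This holds for $i=0,1$. Suppose that it holds up to $i$, where $1\le i<D$. Put $N=e_i$, $l=k-i-1$ and $j=c_{i+1}-i-1$. Then $N$ and $l$ are positive integers, and Lemma \ref{Lmono} gives $j\ge0$ and $b_{i+1}\le l$. From \eqref{Egraph},
\begin{align*}
 b_{i+1}e_{i+1}&=c_{i+1}N+(k-i)N-i(N+2)-4N\\
 &=l(N-2)+jN,\\
 b_{i+1}e_{i+1}^2&=-c_{i+1}N^2+(k-i)N^2+i(N+2)^2-4(k-2)N\\
 &=l(N-2)^2-jN^2 .
\end{align*}
Consequently $b_{i+1}e_{i+1}(N+e_{i+1})=2l(N-1)(N-2)$.

If $i+1<D$, the left side is positive, so $N\ge3$. Then
\[
 b_{i+1}=\frac{(l(N-2)+jN)^2}{l(N-2)^2-jN^2}\ge l,
\]
with equality only for $j=0$. Hence $j=0$, $b_{i+1}=l$ and $e_{i+1}=N-2$, which completes the induction.

If $i+1=D$, then $b_{i+1}=0$. Either $N=2$ and $j=0$, giving $k=2D+1$ and $c_D=D$; or $N=1$ and $j=l$, giving $c_D=k=2D$. In both cases we have the array of the folded $k$-cube.
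\end{proof}

\begin{theorem}\label{Tmain}
Let $\Pi$ be a completely regular partition of $\Gamma=H(n,q)$ with covering radius $\rho\ge2$ and eigenvalues $\eta_0>\dots>\eta_\rho$. The following are equivalent:
\begin{enumerate}
\item $\eta_0-\eta_1=\eta_1-\eta_2$;
\item $\eta_0,\dots,\eta_\rho$ are in arithmetic progression;
\item $\Gamma/\Pi$ is a Hamming graph, a Doob graph or a folded cube, or else $\rho=2$ and $\Gamma/\Pi$ is a complete bipartite graph $K_{l,l}$.
\end{enumerate}
Every Hamming graph, Doob graph and folded cube occurs as a quotient of a Hamming graph. A given Doob graph or folded cube is a quotient of $H(n,q)$ for some $n$ if and only if $q$ is even. If $q$ is a power of a prime $p$, then a graph in \textup{(c)} is a quotient of $H(n,q)$ for some $n$ if and only if its order is a power of $p$.
\end{theorem}

\begin{proof}
The graphs in (c) have their eigenvalues in arithmetic progression, so (c) implies (b) by \eqref{Escale}. Clearly (b) implies (a).

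Assume (a), and put $\Sigma=\Gamma/\Pi$. For $\rho\ge3$, statement (c) follows from Proposition \ref{Parray}, Theorem \ref{Tknown} and Proposition \ref{Pbiplane}. For $\rho=2$, the graph $\Sigma$ is strongly regular with integral eigenvalues $\theta_1\ge0$ and $\theta_2\le-2$. It has $c_2=k+\theta_1\theta_2$ and $a_1=c_2+\theta_1+\theta_2$. Since $k=2\theta_1-\theta_2$, Lemma \ref{Lmono} gives
\[
 0\le c_2-2=(\theta_1-1)(\theta_2+2).
\]
So $\theta_2=-2$ or $\theta_1\le1$. If $\theta_2=-2$, then $\Sigma$ has the array of $H(2,\theta_1+2)$. If $\theta_1=1$ and $\theta_2<-2$, then $a_1=3+\theta_2$ forces $\theta_2=-3$, and we get the array $\{5,4;1,2\}$ of the folded $5$-cube. Theorem \ref{Tknown} applies in both cases. If $\theta_1=0$, then $c_2=k$ and $a_1=0$, so $\Sigma=K_{k,k}$.

Each Hamming graph is a quotient of itself. The remaining assertions follow from Proposition \ref{Pexist} and the fact that the order of a quotient divides $q^n$.
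\end{proof}

\begin{remark}
\begin{description}
\item[A.] Equality in (a) cannot be relaxed to near equality. The halved $l$-cube is a Cayley graph of valency $\binom l2$ on an elementary abelian $2$-group, hence a quotient of $H(\binom l2,2)$. Here $\eta_0-\eta_j=2j(l-j)$, so the ratio of the second gap to the first is $(l-3)/(l-1)$, which tends to $1$.
\item[B.] The ambient graph is essential. The Hoffman--Singleton graph has eigenvalues $7,2,-3$, and the locally Petersen graph with array $\{10,6,4;1,2,5\}$ has eigenvalues $10,5,0,-3$. On the other hand, projections compose, so the equivalence of (a)--(c) also holds when $\Gamma$ is replaced by any quotient of a Hamming graph. This includes the Doob graphs, folded cubes and halved cubes.
\item[C.] Suppose that $C$ is a linear completely regular code, and that the second smallest nonzero weight of its dual is twice the smallest. Applied to the cosets, the theorem shows that $C$ is arithmetic. So the classification of linear codes in \cite[Theorem 3.16]{KLMT} holds under this weaker hypothesis.
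\item[D.] For $\rho=2$, we do not know whether $K_{l,l}$ can occur when $l$ is not a power of $2$. This would require an alphabet whose size is not a prime power.
\end{description}
\end{remark}

\subsection{Products of completely regular codes}
\label{Sprod}

Suppose that the quotient is a Hamming graph or a Doob graph. It was asked in \cite[Remark 3.8]{KLMT} whether the cells must then be products of completely regular codes with covering radius at most two, and the linear case was proved there. A condition on the minimum distance can take the place of linearity.

\begin{prop}\label{Pproduct}
Let $\Pi$ be a completely regular partition of $\Gamma$ whose quotient is a Hamming graph or a Doob graph. Suppose that its cells have $\delta\ge3$, or that $\delta=2$ and $q\ge3$. Then, after a permutation of the coordinates, $\Pi$ is a cartesian product of completely regular partitions with covering radius at most two.
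\end{prop}

\begin{proof}
Write the quotient as $\Sigma_1\times\dots\times\Sigma_t$, where each factor is complete or a Shrikhande graph, and write the projection as $f=(f_1,\dots,f_t)$. As $\delta\ge2$, each line (maximal clique) $\ell$ of $\Gamma$ is mapped injectively to a clique. So one component $f_i$ is injective on $\ell$ and the others are constant. Call $i$ the \emph{type} of $\ell$.

Suppose that $\ell$ and $\ell+s$ have different types $i$ and $j$ for some step $s$. Then $f_i(x)=f_i(x+s)$ for at most one $x\in\ell$, and $f_j(x)=f_j(x+s)$ for at most one $x\in\ell$. Every $x\in\ell$ satisfies one of these equations, since $f(x)$ and $f(x+s)$ differ in only one component. Hence $q=2$, and $\ell=\{x,y\}$, where $f(x)$ and $f(x+s)$ differ only in component $j$ and $f_j(y)=f_j(y+s)$. But then $f(y+s)=f(x)$, so $\delta=2$, contrary to the hypothesis.

Thus the type of a line depends only on its coordinate. Each $f_i$ depends only on the coordinates of type $i$, and is a projection from the Hamming graph on those coordinates onto $\Sigma_i$.
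\end{proof}

In the binary case with $\delta=2$, the cells need not decompose at all.

\begin{theorem}\label{Ttwist}
For every $\rho\ge3$ there is a completely regular partition of $H(4\rho,2)$ with quotient $H(\rho,2)$ in which no cell is a cartesian product of two shorter codes, in any ordering of the coordinates.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the $\rho$-cube on $\{\pm1\}^\rho$. Let $F_j$ change the sign of the $j^{\rm th}$ entry. For $1\le i<\rho$, let $R_i$ be the automorphism of $\Sigma$ that replaces $(v_i,v_{i+1})$ by $(-v_{i+1},v_i)$. Then
\[
 \{R_iv,\,R_i^{-1}v\}=\{F_iv,\,F_{i+1}v\}\qquad\text{for all }v.
\]
Let $S_1$ consist of the $R_i^{\pm1}$ with $i$ odd, together with the $F_j$ for those entries $j$ that these rotations do not affect. Define $S_2$ in the same way with $i$ even. Each $S_a$ generates an abelian group $G_a$. The Cayley graph $\Lambda_a$ of $G_a$ with respect to $S_a$ is a product of $4$-cycles and edges, and is isomorphic to $H(\rho,2)$. For every $v$, the map $\sigma\mapsto\sigma v$ is a bijection from $S_a$ to the set of neighbors of $v$.

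Identify $H(4\rho,2)$ with $\Sigma\times\Lambda_1\times\Lambda_2\times\Sigma$, and define
\[
 f(u,g,g',v)=u\circ(gg'v),
\]
where $\circ$ is the entrywise product. If any three arguments are fixed, then $f$ is an isomorphism from the remaining factor onto $\Sigma$. So $f$ is a $4$-fold projection. Its fibres form a completely regular partition, and no fibre contains an edge.

Let $C$ be a fibre. Call two coordinates \emph{linked} if some two words of $C$ differ in exactly these coordinates. In a decomposition $C=C'\times C''$, linked coordinates belong to the same factor, since otherwise $C$ would contain an edge. It therefore suffices to show that the links connect all $4\rho$ coordinates.

Each triple $(g,g',v)$ extends to a unique word $(u,g,g',v)$ of $C$. Changing one coordinate of the triple changes one coordinate of $u$. So every coordinate outside $u$ is linked to a coordinate of $u$. Taking $g=g'=1$ links $v_j$ to $u_j$. Taking one of $g,g'$ equal to $R_j$ and the other equal to $1$ links $v_j$ to $u_{j+1}$. Hence all coordinates are connected.
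\end{proof}

\subsection{Codes without a partition}
\label{Ssingle}

A single code has no quotient graph, so Lemma \ref{Lmult} is not available. We compensate by assuming one more equal gap. The operator $Y$ below comes from Terwilliger's tridiagonal relations \cite{T2}; the link between such codes and Leonard pairs is due to \cite{KLM}.

\begin{theorem}\label{Tsingle}
Let $C$ be a completely regular code in $H(n,q)$ with $\rho\ge3$ whose four largest eigenvalues are in arithmetic progression. Then $C$ is arithmetic. If moreover $\rho>2+\log_2(n(q-1))$, then one of the following holds:
\begin{enumerate}
\item $\gamma_i=i\gamma_1$ and $\beta_i=(\rho-i)\beta_{\rho-1}$ for $0\le i\le\rho$;
\item the intersection array of $C$ or of $C_\rho$ is a multiple of that of a folded cube.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the notation of Lemma \ref{Lmoments}, and let $W$ be multiplication by $w$. Both $L$ and $W$ are self-adjoint for the inner product $\langle g,g'\rangle=\sum_i|C_i|g_ig_i'$. Let $p_0=\one,p_1=w,p_2,\dots,p_\rho$ be eigenvectors of $L$ for the eigenvalues $\lambda_j=\eta_0-\eta_j$. The operator
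\[
 Y=L^3W-3L^2WL+3LWL^2-WL^3-\tau^2(LW-WL)
\]
is skew-adjoint, and
\begin{equation}\label{EY}
 \langle p_l,Yp_j\rangle=(\lambda_l-\lambda_j)\bigl((\lambda_l-\lambda_j)^2-\tau^2\bigr)\langle p_l,Wp_j\rangle .
\end{equation}
By hypothesis, $\lambda_j=j\tau$ for $j\le3$. So \eqref{Edeg} and self-adjointness give $\langle p_l,Wp_j\rangle=0$ whenever $j\le2$ and $|l-j|>1$. Hence $Y$ annihilates $p_0,p_1,p_2$, and therefore also $\one,w,w^2$.

The matrix entry $Y_{il}$ vanishes for $|i-l|>3$. If the rows before row $i$ are zero, then by skew-adjointness row $i$ is supported on the columns $i+1,i+2,i+3$. It annihilates $\one,w,w^2$, and the $w_l$ are distinct, so it is zero as well. Thus $Y=0$. By \eqref{EY}, $\langle p_l,Wp_j\rangle\ne0$ only if $\lambda_l-\lambda_j\in\{0,\pm\tau\}$. The vectors $W^j\one$ $(0\le j\le\rho)$ span $\R^{\rho+1}$, so every $\lambda_l$ lies in $\{0,\tau,\dots,\rho\tau\}$. Hence $C$ is arithmetic.

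The equation $Y_{i,i+3}=0$ says that $w_i-3w_{i+1}+3w_{i+2}-w_{i+3}=0$. So the $\eps_i$ form an arithmetic progression. If it is constant, then \eqref{Efirst} and \eqref{Esecond} show that $\beta_i$ and $\gamma_i$ are linear in $i$, and (a) holds.

Otherwise, replace $C$ by $C_\rho$ if necessary so that the progression increases. Scale $w$ so that $\eps_i=2z_i+1$, where $z_i=z_0+i$ and $z_0>-\frac12$. Then $w_i+z_i^2$ is constant, and \eqref{Efirst} and \eqref{Esecond} take the form
\begin{equation}\label{Ez}
\begin{aligned}
 (2z_i+1)\beta_i-(2z_i-1)\gamma_i&=P(z_i),\\
 (2z_i+1)^2\beta_i+(2z_i-1)^2\gamma_i&=Q(z_i).
\end{aligned}
\end{equation}
Here $P$ and $Q$ are even polynomials of degree at most two, and $P$ has leading term $-\tau z^2$. For $i\ge1$ we have $z_i>\frac12$, and solving gives $\beta_i=\varphi(z_i)$ and $\gamma_i=\varphi(-z_i)$, where
\[
 \varphi(z)=\frac{Q(z)+(2z-1)P(z)}{4z(2z+1)}=\frac\tau4(M-z)+\frac Rz+\frac S{z+\frac12}
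\]
for certain constants $M,R,S$. It follows that
\begin{align*}
 \beta_i+\gamma_i&=\frac{\tau M}2-S\Bigl(\frac1{z_i-\frac12}-\frac1{z_i+\frac12}\Bigr)&&(1\le i\le\rho),\\
 \beta_i+\gamma_{i+1}&=\frac{\tau(2M+1)}4+R\Bigl(\frac1{z_i}-\frac1{z_i+1}\Bigr)&&(1\le i\le\rho-1).
\end{align*}

Suppose that $R$ or $S$ is nonzero. Then, up to sign, one of these is an integer sequence $t_1,\dots,t_l$ with $l\ge\rho-1$ whose forward differences satisfy $(-1)^j\Delta^jt_i>0$ for all $j\ge1$. Newton's formula gives
\[
 t_1-t_l=\sum_{j=1}^{l-1}\binom{l-1}j(-1)^j\Delta^jt_{l-j}\ge2^{\rho-2}-1 .
\]
By Lemma \ref{Lmono}, any two terms of either sequence differ by at most $n(q-1)-1$. This contradicts the bound on $\rho$.

So $R=S=0$, and $\beta_\rho=0$ gives $M=z_\rho$. Thus
\[
 \beta_i=\frac\tau4(\rho-i),\qquad\gamma_i=\frac\tau4(\rho+2z_0+i)\qquad(1\le i\le\rho).
\]
As $\varphi$ is now a polynomial, the system \eqref{Ez} for $i=0$ is satisfied by $(\varphi(z_0),\varphi(-z_0))$ as well as by $(\beta_0,0)$. These solutions differ, since $\varphi(-z_0)=\frac\tau4(\rho+2z_0)>0$. Hence the determinant $4z_0(4z_0^2-1)$ vanishes. Either $z_0=0$ and $\beta_0=\frac\tau4\cdot2\rho$, or $z_0=\frac12$ and $\beta_0=\frac\tau4\rho$. In both cases the array of $C_\rho$ is $\tau/4$ times that of the folded $(2\rho+2z_0)$-cube.
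\end{proof}

We have not been able to remove the logarithmic bound. Some condition on $\rho$ is necessary: the extended Hamming code of length eight is arithmetic with array $\{8,7;1,8\}$, and it satisfies neither (a) nor (b).

\begin{Q}
Does every arithmetic completely regular code in a Hamming graph with $\rho\ge3$ satisfy (a) or (b) of Theorem \ref{Tsingle}?
\end{Q}

\end{document}
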